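\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\def\ZZ{\mathbb{Z}}
\def\KK{\mathbb{K}}
\def\FF{\mathbb{F}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}
\newcommand{\Det}{\mathop{\rm Det}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{Narrow blow-ups and faster cost scaling for the degree of Dieudonn\'e determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to compute the degree of the Dieudonn\'e determinant of
\[
A[c]=\sum_{k=1}^m A_kx_kt^{c_k},
\]
where the $A_k$ are $n\times n$ matrices over a field, the $x_k$ are noncommuting variables, and the $c_k$ are integers with $|c_k|\le C$. For every $\eps>0$ we give a randomized algorithm with expected running time $O(\min\{(m+n)n^3,\,(m+n^2)n^\omega\}\,n^\eps\log C)$, where $\omega$ is the exponent of matrix multiplication. For $m=n$, this lowers the exponent of $n$ in the cost-scaling bound of Hirai and Ikeda from at least $7+\omega$ to $4+\eps$. For small costs we obtain the bound $\tilde O((m+nC)n^{\omega+\eps})$. Both algorithms rest on a square blow-up that attains the noncommutative rank exactly and is cyclic block-bidiagonal, with $O(n^{1+\eps})$ block rows of order $O(n^{1+\eps})$.
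\end{abstract}
Keywords: Edmonds' problem, noncommutative rank, Dieudonn\'e determinant, cost scaling, blow-up, polynomial matrix.

\section{Introduction}
A {\em linear matrix} over a field $\KK$ is a matrix
\begin{equation}\label{eqn:A}
A=\sum_{k=1}^m A_kx_k,
\end{equation}
where the $A_k$ are matrices over $\KK$, usually of size $n\times n$, and the $x_k$ are variables. Finding its rank for commuting variables is {\em Edmonds' problem}~\cite{Edmonds}, which contains bipartite matching and linear matroid intersection. For noncommuting variables the rank is taken over the free skew field. This {\em nc-rank} can be found in deterministic polynomial time~\cite{GGOW,IQS18}.

The weighted version gives each variable an integer cost $c_k$. With a central variable $t$, put
\begin{equation}\label{eqn:Ac}
A[c]:=\sum_{k=1}^m A_kx_kt^{c_k},\qquad C:=\max\{2,|c_1|,\ldots,|c_m|\}.
\end{equation}
The task is to compute $\deg\Det A[c]$, the degree in $t$ of the Dieudonn\'e determinant. Hirai~\cite{Hirai} and Oki~\cite{Oki} solved it in time polynomial in $C$. Hirai and Ikeda reduced the dependence to $\log C$.

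\begin{Thm}[\cite{HI}]\label{thm:HI}
$\deg\Det A[c]$ can be computed in $O((\gamma+n^{2+\omega}m^2)n^2m\log C)$ time, where $\gamma$ is the time for finding an optimal dual solution of the nc-rank problem.
\end{Thm}

They also made the algorithm strongly polynomial by rounding the costs. Hirai, Iwamasa, Oki, and Soma~\cite{HIOS} later gave a strongly polynomial algorithm of Hungarian type. All of these algorithms call an nc-rank subroutine. For general matrices, the fastest published method that we know for a single call substitutes random matrices of order $n-1$ for the variables~\cite{DM}. It then eliminates a dense matrix of order about $n^2$, at cost $O(n^{2\omega})$.

Our main result solves one scaling phase in less time than this elimination takes.

\begin{Thm}\label{thm:main}
Fix $\eps>0$. A randomized algorithm computes $\deg\Det A[c]$ in expected time
\[
O\bigl(\min\{(m+n)n^3,\ (m+n^2)n^{\omega}\}\,n^{\eps}\log C\bigr).
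\]
A finite output is always correct and comes with an optimal dual solution. The output is wrongly $-\infty$ with probability at most $1/2$.
\end{Thm}

The time per bit of the costs is thus $O(n^{4+\eps})$ for $m\le n$, and $O(n^{\omega+2+\eps})$ for $m\le n^2$. Small costs can be handled faster, and then the coefficients need not be monomials in $t$.

\begin{Thm}\label{thm:small}
Fix $\eps>0$, and let $B=\sum_{k=1}^mB_k(t)x_k$, where the $B_k$ are $n\times n$ polynomial matrices of degree at most $d\ge1$. A randomized algorithm computes $\deg\Det B$ in $\tilde O((m+n)d\,n^{\omega+\eps})$ time. It computes $\deg\Det A[c]$ in $\tilde O((m+nC)n^{\omega+\eps})$ time. The output never exceeds the true value, and equals it with probability at least $1/2$.
\end{Thm}

Both theorems come from a substitution that we call the {\em narrow blow-up}. Its unknowns are arranged along a cycle, and each equation involves only two neighboring positions. We prove that it attains the nc-rank exactly (Theorem~\ref{thm:narrow}). The proof first builds a slightly rectangular system from nested interpolation problems. A divisibility argument then removes the remaining loss of rank. Since the blow-up is square and exact, the degree of its determinant gives Theorem~\ref{thm:small}. For Theorem~\ref{thm:main}, we lift a few of its kernel vectors to power series. One lifting performs all descent steps up to the next increase of the nc-rank, and a scaling phase needs only $O(\sqrt n)$ liftings.

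The algorithms are randomized, whereas that of Theorem~\ref{thm:HI} is deterministic. The natural bound to hope for is $O((m+n)n^{\omega+\eps}\log C)$. Theorem~\ref{thm:small} gives it for $C=n^{o(1)}$, but we have not proved it in general.

\paragraph{Related work.}
The scaling scheme is that of \cite{HI}. The unit descent step is from \cite{Hirai}, and its use with smallest optimal subspaces and monomial dual solutions is from \cite{HIOS}. Block Toeplitz expansions of linear polynomial matrices appear in \cite{Oki}. Our count of liftings follows Gabow and Tarjan~\cite{GT}. Theorem~\ref{thm:small} is an analogue of Sankowski's bound for weighted bipartite matching~\cite{Sankowski}.

Lemma~\ref{lem:hull} is a form of low-support rank concentration, known from identity testing~\cite{ASS,FGS}. Lemma~\ref{lem:divide} adapts the regularity lemma of Ivanyos, Qiao, and Subrahmanyam~\cite{IQS17}. Chatterjee et al.~\cite{CGGRT} recently used a polynomial method, inspired by subspace designs, to compute the nc-rank in NC. Iwamasa~\cite{Iwamasa} showed that small blow-ups suffice when the $A_k$ have small rank. We make no assumption on these ranks.

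\paragraph{Organization.}
Section~\ref{sec:pre} collects the known results that we use. Section~\ref{sec:alg} defines the narrow blow-up and derives Theorem~\ref{thm:main}. Section~\ref{sec:small} derives Theorem~\ref{thm:small}. Section~\ref{sec:proof} proves that the narrow blow-up is exact.

\section{Preliminaries}\label{sec:pre}
Let $[n]:=\{1,\ldots,n\}$, and let $\omega\in(2,5/2]$ be a feasible exponent of matrix multiplication. We count operations in $\KK$ and on integers of $O(\log(nC))$ bits, and assume that the costs are sorted. Random elements are drawn from a subset of $\KK$ of size $n^{O(1)}$. A smaller finite field is replaced by an extension of degree $O(\log n)$. ``With high probability'' means with probability $1-n^{-a}$ for any prescribed constant $a$.

The notation $\tilde O$ hides logarithmic factors, and $O^*$ hides factors $n^{O(\eps)}$. We may assume that $n$ is large in terms of $\eps$, by adding a diagonal block $x_{m+1}I$. Put
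\[
\lambda:=2\lceil\log_2n\rceil .
\]

\subsection{Nc-rank}
View the $A_k$ in (\ref{eqn:A}) as maps $V\to W$. Write $A(y):=\sum_ky_kA_k$ for a vector $y$, and $A(U):=\sum_kA_kU$ for a subspace $U\subseteq V$. The {\em deficiency} of $A$ is
\[
\delta(A):=\max_{U\subseteq V}\,(\dim U-\dim A(U)).
\]
The nc-rank equals $\dim V-\delta(A)$~\cite{FR}. The maximizers are closed under intersection. We denote the smallest one by $U^*(A)$.

The nc-rank is a rank over a skew field, so it is attained by a nonsingular square submatrix. It does not change under extension of $\KK$. All subspaces in our analysis are therefore taken over the algebraic closure $\bar\KK$, unless another field is named. The algorithms compute in $\KK$.

\begin{Lem}\label{lem:half}
Let $A$ be a linear matrix over an infinite field, with $\delta(A)=0$ and $\dim V\le n$.
\begin{itemize}
\item[{\rm(1)}] For each $U\subseteq V$ there are $y_1,\ldots,y_\lambda$ with $\dim\sum_aA(y_a)U\ge\dim U$.
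\item[{\rm(2)}] There are $y_1,\ldots,y_\lambda$ with $\bigcap_a\ker A(y_a)=0$.
\end{itemize}
\end{Lem}
\begin{proof}
Every linear matrix over an infinite field has a value whose rank is at least half of the nc-rank~\cite{FR}. For (1), suppose that the sum $W'$ chosen so far has dimension $\dim U-x$. The induced linear matrix $U\to W/W'$ has nc-rank at least $x$, so one more term halves $x$. For (2), the restriction of $A$ to the current common kernel has deficiency zero, so one more value halves the dimension of that kernel. Finally, $2^\lambda>n$.
\end{proof}

\subsection{The degree of the Dieudonn\'e determinant}
Put $s:=t^{-1}$, and let $B=\sum_kB_k(t)x_k$ be of size $n\times n$. A pair $P,Q\in GL_n(\KK(t))$ is {\em feasible} if every $PB_kQ$ is a power series in $s$. Its {\em value} is $-\deg\det P-\deg\det Q$. Its {\em leading term} is the linear matrix $(PBQ)|_{s=0}$.

\begin{Thm}[\cite{Hirai}; see also \cite{HI}]\label{thm:dual}
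$\deg\Det B$ is the infimum of the values of feasible pairs. A feasible pair is optimal if and only if its leading term has deficiency zero. Moreover, $\deg\Det A[c]>-\infty$ if and only if $\delta(A)=0$.
\end{Thm}

\subsection{Polynomial matrices}
Two $k\times k$ polynomial matrices of degree $d$ can be multiplied in $\tilde O(k^\omega d)$ time. Section~\ref{sec:small} needs bounds in terms of average degrees. For $\sigma\in\ZZ_{\ge0}^{2k}$, let $|\sigma|:=\sum_j\sigma_j$. The {\em $\sigma$-degree} of a row vector $v$ is $\max_j(\deg v_j+\sigma_j)$. A matrix is {\em $\sigma$-reduced} if the coefficients attaining the $\sigma$-degrees of its rows form a matrix of full row rank.

\begin{Thm}[\cite{ZLS,LNZ}]\label{thm:poly}
Let $H,H'\in\KK[t]^{2k\times k}$ have row degrees bounded by $\sigma$. Each of the following can be computed in $\tilde O(k^{\omega-1}(|\sigma|+k))$ time.
\begin{itemize}
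\item[{\rm(1)}] A $\sigma$-reduced basis $R$ of the left kernel of $H$, and the product $RH'$. The $\sigma$-degrees of the rows of $R$ sum to at most $|\sigma|$.
\item[{\rm(2)}] The determinant of a nonsingular $k\times k$ matrix whose row degrees sum to at most $|\sigma|$.
\end{itemize}
\end{Thm}

\section{Algorithm}\label{sec:alg}
\subsection{The narrow blow-up}
Let $A:V\to W$ be a linear matrix, and let $N,b$ be positive integers. Each {\em position} $i\in\ZZ/N\ZZ$ carries an unknown $z_i=(z_{i,1},\ldots,z_{i,b})\in V^b$. We call the vectors $z_{i,a}\in V$ the {\em blocks} of $z=(z_i)$. Position $i$ also carries parameters
\[
X_i=(\Lambda_i,\Gamma_i,y_{i,1},\ldots,y_{i,b}),
\]
where $\Lambda_i,\Gamma_i$ are $(b-1)\times b$ matrices and the $y_{i,a}$ are vectors of length $m$. A matrix of scalars acts on $V^b$ by forming linear combinations of blocks. The {\em narrow blow-up} $\cB(A)$ is the coefficient matrix of the system
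\begin{align}
\Lambda_iz_i+\Gamma_iz_{i+1}&=0\qquad(i\in\ZZ/N\ZZ),\label{eqn:link}\\
\sum_{a=1}^bA(y_{i,a})z_{i,a}&=0\qquad(i\in\ZZ/N\ZZ).\label{eqn:sample}
\end{align}
The matrices $A(y_{i,a})$ are its {\em samples}. If $A$ is square, so is $\cB(A)$.

\begin{Thm}\label{thm:narrow}
There are explicit integers $N=O^*(n)$ and $b=O^*(1)$ with the following property. Let $\dim V,\dim W\le n$, and let the parameters $X=(X_i)$ be independent indeterminates. Then, over $\bar\KK(X)$:
\begin{itemize}
\item[{\rm(1)}] $\dim\ker\cB(A)=N\delta(A)$;
\item[{\rm(2)}] there are $\lambda$ vectors in $\ker\cB(A)$ whose blocks together span $U^*(A)$.
\end{itemize}
\end{Thm}

The proof is postponed to Section~\ref{sec:proof}. Call a value of $X$ {\em good} for $A$ if (\ref{eqn:link}) has full row rank and (1), (2) hold at this value.

A random value is good with high probability. Indeed, (\ref{eqn:link}) has full row rank for $\Lambda_i=0$ and $\Gamma_i=(I\ 0)$. By Cramer's rule, the generic kernel has a basis whose entries are polynomials of degree $n^{O(1)}$. Hence goodness follows from the nonvanishing of a nonzero polynomial of degree $n^{O(1)}$, and the Schwartz--Zippel lemma applies.

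If (\ref{eqn:link}) has full row rank, its solution space is $V\otimes E$. Here $E$ has dimension $N$ and does not depend on $A$. Equations (\ref{eqn:sample}) then define a map $M:V\otimes E\to W^N$.

\begin{Lem}\label{lem:split}
Suppose that {\rm(1)} holds, and put $U^*:=U^*(A)$ and $W^*:=A(U^*)$. Then $M$ maps $U^*\otimes E$ onto $(W^*)^N$, and the induced map $(V/U^*)\otimes E\to(W/W^*)^N$ is injective.
\end{Lem}
\begin{proof}
By (1), $M$ has rank $N\dim W^*+N\dim(V/U^*)$. Since $M$ is block triangular, the failure of either assertion would make its rank smaller.
\end{proof}

\begin{Lem}\label{lem:solve}
Given the samples, $\cB(A)$ can be preprocessed in $O^*(n^{\omega+1})$ time so that each system $\cB(A)z=v$ is solved, or found inconsistent, in $O^*(n^3)$ time. The solution depends linearly on $v$ and on free parameters, and every solution can be obtained.
\end{Lem}
\begin{proof}
Eliminate $z_2,\ldots,z_N$ in order, carrying at most $2nb$ equations in $z_1$ and $z_i$. Append the equations of position $i$, and compute an echelon form with the columns of $z_i$ placed first. Store the rows with a pivot in $z_i$ for back substitution. Zero rows give consistency conditions. The remaining rows, at most $2nb$ in number, involve only $z_1$ and $z_{i+1}$. At the end, put $z_{N+1}=z_1$. Each position uses matrices of order $O(nb)$.
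\end{proof}

\subsection{Cost scaling}
For $\alpha\in\ZZ^n$, let $(t^\alpha)$ be the diagonal matrix with entries $t^{\alpha_i}$. A {\em frame} is a pair
\[
P=(t^\alpha)S,\qquad Q=T(t^\beta)\qquad(S,T\in GL_n(\KK),\ \alpha,\beta\in\ZZ^n).
\]
Let $\cO:=\bar\KK[[s]]$. A pair $(P,Q)$ defines the lattices $\cL:=Q\cO^n$ and $\cM:=P^{-1}\cO^n$. It is feasible for $A[c]$ exactly when $t^{c_k}A_k\cL\subseteq\cM$ for all $k$. Its leading term is then the induced linear matrix $\cL/s\cL\to\cM/s\cM$. The lattices of a frame are {\em graded}: together with an element $\sum_av_at^a$, they contain every term $v_at^a$.

Let $\delta$, $U^*$, and $W^*$ refer to the leading term. A {\em unit step} replaces $\cL$ by $t$ times the preimage of $U^*$ in $\cL$, and $\cM$ by $t$ times the preimage of $W^*$ in $\cM$. The new pair is feasible, and its value is smaller by $\dim U^*-\dim W^*=\delta$. The new lattice $\cL'$ satisfies $\cL\subseteq\cL'\subseteq t\cL$, and likewise for $\cM'$.

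A unit step preserves gradedness. To see this, substitute $\mu t$ for $t$, where $\mu\in\bar\KK\setminus\{0\}$. This multiplies each $t^{c_k}A_k$ by a scalar, so it preserves $U^*$ and $W^*$. The new lattices are invariant under all these substitutions, and hence graded.

\begin{Lem}\label{lem:gap}
Let $(S,T,\alpha,\beta)$ be optimal for $A[c]$, and let $c'_k\in\{2c_k-1,2c_k\}$ for all $k$. Then $(S,T,2\alpha,2\beta)$ is feasible for $A[c']$, and its value is at most $\deg\Det A[c']+n$.
\end{Lem}
\begin{proof}
Doubling $c,\alpha,\beta$ does not change the leading term, so the new frame is optimal for $A[2c]$. Lowering costs preserves feasibility. Also, by Theorem~\ref{thm:dual},
\[
\deg\Det A[c']\ge\deg\Det(t^{-1}A[2c])=\deg\Det A[2c]-n.\qedhere
\]
\end{proof}

Thus the deficiencies of all unit steps in a scaling phase sum to at most $n$. The procedure {\bf Long-Step} below performs many unit steps at once.

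\begin{description}
\item[Algorithm: Scaling]
\item[0:] Shift all costs by a constant so that $-2^\Theta<c_k\le0$, where $\Theta=O(\log C)$. A shift by $\gamma$ changes the answer by $n\gamma$. Draw $X$ at random. If $\cB(A)$ is singular, output $-\infty$. Otherwise put $\theta\leftarrow0$ and take the frame $(I,I,0,0)$.
\item[1:] If $\theta=\Theta$, output the frame and its value, undoing the shift. Otherwise increase $\theta$ by one, double $\alpha$ and $\beta$, and use the costs $\lceil c_k/2^{\Theta-\theta}\rceil$.
\item[2:] Draw $X$ at random. Apply {\bf Long-Step} until it reports optimality.
\item[3:] Check directly that the frame is feasible and that the narrow blow-up of its leading term is nonsingular. If so, go to step 1. If not, or if step 2 exceeds its time bound, restart step 2 from its initial frame.
\end{description}

A nonsingular narrow blow-up certifies deficiency zero, whatever $X$ is. Indeed, if the deficiency is positive, the system restricted to $U^*$ has more unknowns than equations. By Theorem~\ref{thm:dual}, every finite output is correct.

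\subsection{Long steps}
We use the coordinates of the current frame. Put $G_k:=Pt^{c_k}A_kQ$ and $G:=\sum_kG_kx_k$. Let $(\cL_j,\cM_j)$ be the pair reached after $j$ unit steps, so that $\cL_0=\cM_0=\cO^n$. Let $\delta_j$ be the deficiency of its leading term.

The unit steps do not depend on any random choice, and a phase meets at most $n+1$ leading terms. With high probability $X$ is good for all of them, and we assume this. Write $\cB(G)=\cB_0+\cB_1s+\cdots$.

\begin{description}
\item[Algorithm: Long-Step]
\item[1:] If $\cB_0$ is nonsingular, report optimality.
\item[2:] Construct $\lambda$ independent sequences $z^{(0)},z^{(1)},\ldots$ by solving
\begin{equation}\label{eqn:lift}
\cB_0z^{(i)}=-\cB_1z^{(i-1)}-\cdots-\cB_iz^{(0)}
\end{equation}
with random free parameters. Let $j$ be the first index $i$ at which one of these systems is inconsistent.
\item[3:] Let $\cL$ be generated over $\cO$ by $\cO^n$ and the blocks of the $\lambda$ vectors $\sum_{i<j}z^{(i)}t^{j-i}$. Let $\cM:=\cO^n+\sum_{a=1}^bG(y_{1,a})\cL$. Output a frame for $(\cL,\cM)$.
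\end{description}

\begin{Prop}\label{prop:long}
The sequence $\delta_0,\delta_1,\ldots$ is nonincreasing. If $\delta_0>0$, then with high probability $j$ is the first index with $\delta_j<\delta_0$, and $(\cL,\cM)=(\cL_j,\cM_j)$.
\end{Prop}
\begin{proof}
Let $M$ be the map defined by (\ref{eqn:sample}) for $G$. Multiplication by $s$ identifies $\cL_{i+1}/\cL_i$ and $\cM_{i+1}/\cM_i$ with the spaces $U^*$ and $W^*$ of the $i$-th leading term. By Lemma~\ref{lem:split}, the induced map
\[
M_i:(\cL_{i+1}/\cL_i)\otimes E\to(\cM_{i+1}/\cM_i)^N
\]
is onto. Its kernel is that of the narrow blow-up of the $i$-th leading term, and has dimension $N\delta_i$. Induction on $i$ gives
\begin{equation}\label{eqn:onto}
M(\cL_i\otimes E)+\cM_0^N=\cM_i^N.
\end{equation}
We also claim that
\begin{equation}\label{eqn:into}
z\in t^i\cL_0\otimes E,\quad Mz\in\cM_i^N\quad\Longrightarrow\quad z\in\cL_i\otimes E.
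\end{equation}
This is clear for $i=0$. If $z$ satisfies the hypothesis for $i+1$, then $sz$ satisfies it for $i$, so $sz\in\cL_i\otimes E$. The class of $sz$ modulo $s\cL_i\otimes E$ is mapped into $(W^*)^N$. By the injectivity in Lemma~\ref{lem:split}, this class lies in $U^*\otimes E$. Hence $z\in\cL_{i+1}\otimes E$.

Put $Y_i:=\{z\in t^i\cL_0\otimes E\mid Mz\in\cM_0^N\}$. By (\ref{eqn:into}), reduction modulo $\cL_i\otimes E$ maps $Y_{i+1}$ into $\ker M_i$, with kernel $Y_i$. By (\ref{eqn:onto}), this map is onto.

Let $\cK_i$ be the space of solutions of $\cB(G)z\equiv0$ modulo $s^i$. Multiplication by $t^i$ identifies $\cK_i$ with $Y_i/Y_0$. Therefore
\[
\dim\cK_i=N(\delta_0+\cdots+\delta_{i-1}).
\]
The truncation $\cK_{i+1}\to\cK_i$ has kernel $s^i\ker\cB_0$, of dimension $N\delta_0$. It follows that $\delta_i\le\delta_0$, with equality exactly when the truncation is onto. Applying this inequality from every starting pair shows that the sequence is nonincreasing.

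Let $j^*$ be the first index with $\delta_{j^*}<\delta_0$. The systems (\ref{eqn:lift}) are consistent for $i<j^*$. For $i\le j^*$, the first $i$ terms of a sequence are the image of its random parameters under a linear surjection onto $\cK_i$. So with high probability the system for $i=j^*$ is inconsistent, and $j=j^*$.

Now fix $i<j$, and consider the images of the $\lambda$ sequences under the surjection $\cK_{i+1}\to\ker M_i$. By Theorem~\ref{thm:narrow}~(2), their blocks span $\cL_{i+1}/\cL_i$ unless a nonzero polynomial of degree at most $n$ vanishes at the random parameters. Modulo $\cL_0$, representatives of these blocks are obtained by multiplying the generators in step 3 by $s^{j-i-1}$. Hence $\cL\supseteq\cL_j$ with high probability. The reverse inclusion is (\ref{eqn:into}). Finally, (\ref{eqn:onto}) at position $1$ gives $\cM\supseteq\cM_j$, and feasibility gives $\cM\subseteq\cM_j$.
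\end{proof}

\subsection{Running time}
We first bound the work other than the computation of samples.

\begin{Lem}\label{lem:steptime}
Given the samples of $G$ modulo $s^{j+1}$, a long step of length $j$ takes $O^*(n^{\omega+1}+n^3j)$ time.
\end{Lem}
\begin{proof}
Solve (\ref{eqn:lift}) by Lemma~\ref{lem:solve}. The right-hand sides come from $O^*(n^3)$ products of scalar power series whose coefficients arrive one at a time. Relaxed multiplication~\cite{vdH} computes each such product in $\tilde O(j)$ total time. Once a basis of $\cL$ is known, $b$ polynomial matrix products give generators of $\cM$ modulo $\cO^n$.

It remains to turn generators into a frame. We describe this for $\cL$; the same method works for $\cM$. There are $O^*(n)$ generators $z$, each with at most $nj$ coefficients. Expand $(t^\beta)z=\sum_av_at^a$. In the original coordinates $\cL$ is graded. It is therefore generated by the terms $Tv_at^a$ together with the old basis vectors $Te_it^{\beta_i}$.

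Sort these terms by decreasing exponent, and greedily select $n$ terms with independent coefficient vectors. They form a basis of $\cL$, which gives the new $T$ and $\beta$. To test independence, maintain a matrix whose kernel is the span of the selected vectors. A test costs $O(n)$ per nonzero entry of $v_a$, and an update costs $O(n^2)$. The total is $O^*(n^3j)$.
\end{proof}

The length $j$ is not known in advance. We try the precisions $h=1,2,4,\ldots$ until $h>j$. This changes the bounds by at most a logarithmic factor.

\begin{Lem}\label{lem:samples}
The samples of $G$ modulo $s^h$ can be computed in each of the times
\[
O^*\bigl((m+nh)n^\omega\bigr)\qquad\mbox{and}\qquad O^*\bigl(mn^\omega+n^3h+n^3\sqrt{mh}\,\bigr).
\]
\end{Lem}
\begin{proof}
Compute all $SA_kT$ in $O(mn^\omega)$ time, and group the indices $k$ by cost. For a cost $\gamma$, let $e_\gamma$ be the number of entries $(i,j)$ with $0\le-\alpha_i-\beta_j-\gamma<h$. Then $e_\gamma\le n^2$ and $\sum_\gamma e_\gamma\le n^2h$.

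Fix $g\in[n]$. Split each group into pieces of size $g$ and at most one smaller piece. The contribution of a piece of size $g'$ to all samples is the product of an $Nb\times g'$ matrix and a $g'\times e_\gamma$ matrix. It costs $O(Nb\,(g')^{\omega-2}(e_\gamma+g'))$. There are at most $m/g$ pieces of full size, so the total is
\[
O^*\bigl(n^3g^{\omega-2}(m/g+h)\bigr).
\]
The choice $g=n$ gives the first bound, and also the second if $m>nh$. If $m\le nh$, take $g=\lceil m/h\rceil$ and use $\omega-2\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:long}, step 2 of {\bf Scaling} succeeds with high probability. It suffices to bound a successful execution.

Its long steps have distinct deficiencies. Let $j_\delta\ge1$ be the length of the long step with deficiency $\delta$. Lemma~\ref{lem:gap} gives $\sum_\delta\delta j_\delta\le n$. Hence there are $O(\sqrt n)$ long steps, and $\sum_\delta j_\delta\le n$. By the Cauchy--Schwarz inequality,
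\[
\sum_\delta\sqrt{j_\delta}\le\Bigl(\sum_\delta\delta j_\delta\Bigr)^{1/2}\Bigl(\sum_{\delta=1}^n\frac1\delta\Bigr)^{1/2}=O(\sqrt{n\log n}).
\]
Lemmas~\ref{lem:steptime} and~\ref{lem:samples}, with $\omega\le5/2$, bound the phase by
\[
O^*\bigl((m+n)n^{\omega+1/2}+n^4+n^3\sqrt{mn}\,\bigr)=O^*((m+n)n^3).
\]

For the other bound, apply Lemma~\ref{lem:samples} only once, with $h=O(n)$, in the initial frame $(P_0,Q_0)$ of the phase. This costs $O^*((m+n^2)n^\omega)$. After $\tau$ unit steps, the samples in the current frame $(P,Q)$ arise from the initial ones by multiplying by $PP_0^{-1}$ and $Q_0^{-1}Q$. The matrices $PP_0^{-1}$ and $s^\tau Q_0^{-1}Q$ have entries in $\cO$. So precision $h$ is obtained from products modulo $s^{\tau+h}$, in $O^*(n^{\omega+1}(\tau+h))$ time.

For the long step with deficiency $\delta$, both $\tau$ and $j_\delta$ are at most $n/\delta$. For the final optimality test, $\tau\le n$. Summing over $\delta$ gives $O^*(n^{\omega+2})$, which also covers the work in Lemma~\ref{lem:steptime}.

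Step 3 takes $O^*((m+n)n^\omega)$ time, and there are $O(\log C)$ phases. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Small costs and polynomial coefficients}\label{sec:small}
We prove Theorem~\ref{thm:small} by reducing it to one ordinary determinant.

\begin{Lem}\label{lem:degdet}
For every $X$ we have $\deg\det\cB(B)\le N\deg\Det B$. For random $X$, equality holds with high probability.
\end{Lem}
\begin{proof}
Let $(P,Q)$ be feasible. Multiply the $Nb$ block columns of $\cB(B)$ by $Q$, the $N(b-1)$ block rows of (\ref{eqn:link}) by $Q^{-1}$, and the $N$ block rows of (\ref{eqn:sample}) by $P$. The result is $\cB(PBQ)$, so
\[
\det\cB(PBQ)=(\det P\det Q)^N\det\cB(B).
\]
The left side has degree at most $0$, and Theorem~\ref{thm:dual} gives the inequality. If $\deg\Det B$ is finite, fix an optimal pair. The left side has degree $0$ whenever $X$ is good for its leading term.
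\end{proof}

\begin{Lem}\label{lem:cyclic}
Given samples of degree at most $d$, the number $\deg\det\cB(B)$ can be computed in $\tilde O(N(nb)^\omega d)$ time.
\end{Lem}
\begin{proof}
Put $k:=nb$, and write the equations of position $i$ as $D_iz_i+F_iz_{i+1}=0$ with $k\times k$ matrices $D_i,F_i$. We merge positions $i$ and $i+1$ as follows. Let $\sigma$ bound the degrees of their $2k$ rows, and let $H:=\binom{F_i}{D_{i+1}}$ be the coefficient of $z_{i+1}$. Compute a $\sigma$-reduced basis $R=(R_1\ R_2)$ of the left kernel of $H$. If $R$ has more than $k$ rows, the determinant is zero.

Otherwise, choose a set $J$ of $k$ columns on which the leading coefficients of $R$ are independent. Then $\deg\det R_J$ is the sum of the $\sigma$-degrees of $R$ minus $\sum_{j\in J}\sigma_j$. Let $H_0$ consist of the rows of $H$ outside $J$. Among the $2k$ equations, keep those outside $J$ and replace the others by
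\begin{equation}\label{eqn:merged}
R_1D_iz_i+R_2F_{i+1}z_{i+2}=0.
\end{equation}
This multiplies the determinant by $\pm\det R_J\ne0$. The unknown $z_{i+1}$ now occurs only with the coefficient $H_0$, which is therefore nonsingular. Thus the degree of the old determinant equals $\deg\det H_0-\deg\det R_J$ plus the degree for the shorter cycle containing (\ref{eqn:merged}).

By Theorem~\ref{thm:poly}, the merge takes $\tilde O(k^{\omega-1}(|\sigma|+k))$ time, and the degree bounds for the rows of (\ref{eqn:merged}) sum to at most $|\sigma|$. Merge the positions along a balanced binary tree. On each of its $O(\log N)$ levels, the degree bounds sum to at most $Nkd$. Finally one matrix $D+F$ remains. Test it for singularity by a kernel computation, and apply Theorem~\ref{thm:poly}~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Output $\lfloor\deg\det\cB(B)/N\rfloor$ for random $X$. It remains to compute the samples. Forming $Nb$ linear combinations of $m'$ matrices of order $n$ is one rectangular matrix product, of cost $O^*((m'+n)n^\omega)$. For $B$, do this for each of the $d+1$ powers of $t$. For $A[c]$, shift the costs into $[0,2C]$ and do it for each cost. In that case the numbers $m'$ sum to $m$.
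\end{proof}

\section{Exactness of the narrow blow-up}\label{sec:proof}
In this section we prove Theorem~\ref{thm:narrow}. We may assume that $\KK$ is algebraically closed. A subspace and its extension to a larger field are denoted by the same symbol.

\subsection{Rank concentration}
Let $\FF_0$ be a field, and let $Y_1,\ldots,Y_R$ be disjoint groups of indeterminates. Let $S$ be a subspace of $\FF_0(Y_1,\ldots,Y_R)^k$. For $J\subseteq[R]$, define $S_J$ as the smallest subspace that contains $S$ and has a basis not involving the groups $Y_i$ with $i\in J$.

Equivalently, span $S$ by polynomial vectors, and take the span of their coefficients with respect to the groups in $J$. This description shows that $S\mapsto S_J$ preserves sums and inclusions, and that $(S_I)_J=S_{I\cup J}$.

\begin{Lem}\label{lem:hull}
$S_{[R]}=\sum_{|J|\le\log_2k}S_J$.
\end{Lem}
\begin{proof}
Order the subsets $J$ by the number $\sum_{i\in J}2^i$. Call $J$ {\em essential} if $S_J\not\subseteq\sum_{I<J}S_I$. There are at most $k$ essential sets, and their subspaces sum to $S_{[R]}$.

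Suppose that $i\in J$ and that $J\setminus\{i\}$ is not essential. Applying $S\mapsto S_{\{i\}}$ to the corresponding inclusion gives
\[
S_J\subseteq\sum_{I<J\setminus\{i\}}S_{I\cup\{i\}}.
\]
Each $I\cup\{i\}$ here precedes $J$, so $J$ is not essential. Hence all subsets of an essential set $J$ are essential, and $2^{|J|}\le k$.
\end{proof}

\subsection{Generic interpolation}
Let $\dim V\le n$ and $p\le n$, so that $\dim V^p\le2^\lambda$. For $i\in[R]$, let $F_i$ be a subspace of $V^p$ defined over $\KK(Y_i')$, where the $Y_i'$ are disjoint groups of indeterminates. Enlarge $Y_i'$ to a group $Y_i$ by adding a new indeterminate $\xi_i$ and a $p\times p$ matrix $g_i$ of new indeterminates. Over $\KK(Y_1,\ldots,Y_R)$, define
\[
Z(d):=\{z\in V^p[\xi]\mid\deg z<d,\ g_iz(\xi_i)\in F_i\ (i\in[R])\}.
\]
Put $\sigma(d):=\dim Z(d)-\dim Z(d-1)$. This is the dimension of the space of coefficients of $\xi^{d-1}$ in $Z(d)$. Multiplication by $\xi$ shows that $\sigma$ is nondecreasing. For a subspace $U\subseteq V$ over $\KK$, put
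\[
r(U):=\sum_{i=1}^R\bigl(p\dim U-\dim(F_i\cap U^p)\bigr).
\]

\begin{Prop}\label{prop:interp}
For every $d\ge1$ there is a subspace $U\subseteq V$ over $\KK$ such that
\[
\dim Z(d)+\lambda\sigma(d)\le p(d+\lambda)\dim U-r(U).
\]
\end{Prop}
\begin{proof}
Let $S$ be the span of $Z(d)$ over $\KK(\xi,Y_1,\ldots,Y_R)$, and take $\FF_0=\KK(\xi)$.

We first show that $S_{[R]}=U^p$ for a subspace $U$ over $\KK$. Adding a constant $a\in\KK$ to $\xi$ and to all $\xi_i$ preserves $S$, and hence $S_{[R]}$. The reduced echelon basis of $S_{[R]}$ has entries in $\KK(\xi)$. They are invariant under all translations, so they are constants. Next let $g\in GL_p(\KK)$. Substituting $g_ig$ for every $g_i$ and then multiplying by $g$ preserves $S$. Thus $S_{[R]}$ is a $GL_p(\KK)$-invariant subspace of $V\otimes\KK^p$, and has the form $U^p$.

Write $Z_U(d'):=Z(d')\cap U^p[\xi]$. Then $Z_U(d)=Z(d)$. For $J\subseteq[R]$, consider the vectors of $U^p[\xi]$ that have degree less than $d$ and satisfy the constraints outside $J$. Their span contains $S$ and does not involve the groups in $J$. It therefore contains $S_J$. Multiplication by $\prod_{i\in J}(\xi-\xi_i)$ sends these vectors into $Z_U(d+|J|)$. By Lemma~\ref{lem:hull}, $Z_U(d+\lambda)$ spans $U^p$ over the field of rational functions in $\xi$.

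Choose $p\dim U$ independent vectors from this spanning set. Column reduction makes their leading coefficients independent, without increasing degrees or violating constraints. Division by these vectors reduces every element of $U^p[\xi]$ to degree less than $d+\lambda$, and does not change its image under the evaluation map
\[
U^p[\xi]\to\bigoplus_iU^p/(F_i\cap U^p),\qquad z\mapsto(g_iz(\xi_i))_i.
\]
This map is onto by Lagrange interpolation. Hence it remains onto in degrees less than $d+\lambda$, and
\[
\dim Z_U(d+\lambda)=p(d+\lambda)\dim U-r(U).
\]
Each of the $\lambda$ increments of dimension from $Z_U(d)$ to $Z_U(d+\lambda)$ is at least $\sigma(d)$. This proves the inequality.
\end{proof}

\subsection{Nested interpolation}
Let $A:V\to W$ be square, with $\delta(A)=0$ and $\dim V\le n$. An {\em $A$-equation} is an equation $\sum_aA(y_a)v_a=0$ in unknown blocks $v_a\in V$. The vectors $y_a$ may have entries in a rational function field over $\KK$.

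Consider a system of $A$-equations in which $p$ blocks are designated as {\em ports}, and the others as {\em inner blocks}. It has {\em type} $(p,\kappa)$, where $1\le\kappa\le p$, if the following hold.
\begin{itemize}
\item The number of $A$-equations is the number of inner blocks plus $\kappa$.
\item For every subspace $U\subseteq V$ over $\KK$, the solutions whose ports all lie in $U$ form a space of dimension at most $(p-\kappa)\dim U$.
\end{itemize}
The case $U=0$ says that the ports determine the inner blocks. By Lemma~\ref{lem:half}~(1), a single generic $A$-equation in $\lambda$ ports has type $(\lambda,1)$. Put $e:=2\lambda^2+\lambda+1$.

\begin{Lem}\label{lem:compose}
Suppose that $\Sigma$ has type $(p,\kappa)$ with $p\le n$, and let $D\ge p(\lambda+1)$. There is a system of type $(pe,\kappa')$, for some $\kappa'$, consisting of $D$ copies of $\Sigma$ and at most $D\kappa$ new inner blocks. The ports of each copy are replaced by scalar combinations of the new ports and the new inner blocks.
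\end{Lem}
\begin{proof}
Put $d_0:=\lceil D\kappa/p\rceil$ and $d_1:=d_0+2\lambda^2$, so that $d_1\ge e$. Let $z\in V^p[\xi]$ be an unknown polynomial of degree less than $d_1$. The new ports are the blocks of $z(\eta_1),\ldots,z(\eta_e)$, where the $\eta_j$ are indeterminates. The new inner blocks are the coefficient blocks of the quotient of $z$ by $\prod_j(\xi-\eta_j)$. Their number is $p(d_1-e)\le D\kappa$. Together with the new ports they parametrize $z$.

Take $D$ copies of $\Sigma$ with disjoint indeterminates, and substitute $g_iz(\xi_i)$ for the ports of the $i$-th copy. Put $\rho(d):=pd-D\kappa$. For $d_0\le d\le d_1$ we have
\begin{equation}\label{eqn:rho}
0\le\rho(d)<pe-p\lambda.
\end{equation}
The number of $A$-equations exceeds the number of inner blocks by $\kappa':=pe-\rho(d_1)$, and $1\le\kappa'\le pe$.

Fix a subspace $U_0\subseteq V$ over $\KK$, of dimension $u_0$. We define $Z(d)$ using $D+e$ constraints. For $i\le D$, let $F_i$ be the space of port values of the solutions of the $i$-th copy. The remaining constraints are $z(\eta_j)\in U_0^p$ for $j\in[e]$. Since the ports of a copy determine its inner blocks, we must show that $\dim Z(d_1)\le\rho(d_1)u_0$.

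A subspace $U$ of dimension $u$ has $r(U)\ge D\kappa u+pe\max(u-u_0,0)$. Hence, for $d_0\le d\le d_1$, Proposition~\ref{prop:interp} and (\ref{eqn:rho}) give, for some $u$,
\[
\dim Z(d)+\lambda\sigma(d)\le(\rho(d)+p\lambda)u-pe\max(u-u_0,0)\le(\rho(d)+p\lambda)u_0.
\]
In terms of the excess $x(d):=\dim Z(d)-\rho(d)u_0$, this says
\begin{equation}\label{eqn:excess}
x(d)\le\lambda(pu_0-\sigma(d)).
\end{equation}
Since $\sigma$ is nondecreasing,
\[
x(d-\lambda)-x(d)=\sum_{j=d-\lambda+1}^d(pu_0-\sigma(j))\ge\lambda(pu_0-\sigma(d))\ge x(d).
\]
Thus $x(d)\le x(d-\lambda)/2$. By (\ref{eqn:excess}), $x(d_0)\le\lambda pn<2^{2\lambda}$. After $2\lambda$ halvings we obtain $x(d_1)<1$. As $x(d_1)$ is an integer, it is at most zero.
\end{proof}

We now fix the parameters of Theorem~\ref{thm:narrow}:
\[
D:=\lceil n^\eps\rceil,\quad\ell:=\lceil1/\eps\rceil+2,\quad w:=\ell D\lambda e^\ell,\quad b:=3w+2.
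\]
Choose $N\in\{D^\ell+w,\ D^\ell+w+1\}$ not divisible by the characteristic of $\KK$. The number $\lambda e^\ell$ is polylogarithmic in $n$. So $w=\tilde O(n^\eps)$ and $n^{1+2\eps}\le N=O(n^{1+3\eps})$. For large $n$ we have $N>4nb$.

\begin{Lem}\label{lem:corank}
If $A$ is square and $\delta(A)=0$, then $\dim\ker\cB(A)<N$ over $\KK(X)$.
\end{Lem}
\begin{proof}
It suffices to find one value of $X$, over any extension field, with this property.

Start from the system of type $(\lambda,1)$, apply Lemma~\ref{lem:compose} $\ell$ times, and set the final ports to zero. The hypotheses of the lemma hold for large $n$. The resulting system has only the zero solution.

This system is organized as a complete $D$-ary tree of height $\ell$. The leaves are the $A$-equations. Each other node owns the inner blocks introduced there, at most $w/\ell$ in number. An equation involves only blocks owned by its ancestors. In the subtree below any node, the number of leaves exceeds the number of owned blocks by a number between $1$ and $\lambda e^\ell$. In particular, the total number $q$ of blocks satisfies $D^\ell-w\le q\le D^\ell$.

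Number the equations from left to right, and number the blocks in the preorder of their owners. Let $\nu(j)$ be the number of blocks whose owners precede leaf $j$. The ancestors of leaf $j$ own at most $w$ of these. The others belong to at most $\ell D$ subtrees, whose leaves are exactly $1,\ldots,j-1$. Hence
\begin{equation}\label{eqn:nu}
|\nu(j)-(j-1)|\le w.
\end{equation}

Call a block {\em live} at $i\in[N]$ if its number is at most $i$ and it occurs in an equation numbered at least $i-w$. Suppose that $j=i-w$ is the number of a leaf. A live block is then either owned by an ancestor of leaf $j$, or has a number in $(\nu(j),j+w]$. By (\ref{eqn:nu}), at most $3w+1=b-1$ blocks are live. For other $i$ this bound is trivial.

We specialize $X$ so that $z_i$ holds all blocks live at $i$. Let $z_{1,1}$ be block $1$, and regard the other blocks of $z_1$ as dummies. For $i<N$, choose a coordinate of $z_i$ that holds no live block. Let (\ref{eqn:link}) copy the other $b-1$ coordinates to $z_{i+1}$. The free coordinate of $z_{i+1}$ is block $i+1$, or a dummy if $i+1>q$. Put $\Lambda_N=\Gamma_N=0$. By (\ref{eqn:nu}), all blocks of equation $j$ are live at $j+w$. So this equation can be imposed as (\ref{eqn:sample}) at position $j+w$. Set all unused vectors $y_{i,a}$ to zero.

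In every solution of the specialized system, the $q$ true blocks vanish. The number of dummies is $b+N-1-q\le5w+2<4b$. Thus the kernel has dimension less than $4nb<N$.
\end{proof}

\subsection{Divisibility}
Let $\FF:=\KK(X)$, and let $\zeta\in\KK$ be a primitive $N$-th root of unity. Define two automorphisms of $\FF$ over $\KK$. The automorphism $\pi$ sends $X_i$ to $X_{i+1}$. The automorphism $\chi$ multiplies every $\Gamma_i$ by $\zeta$ and fixes the other variables. They commute and have order $N$.

On families $z=(z_i)_{i\in\ZZ/N\ZZ}$ of vectors over $\FF$, define the semilinear maps
\[
(\hat\pi z)_{i+1}:=\pi(z_i),\qquad(\hat\chi z)_i:=\zeta^i\chi(z_i).
\]
Both preserve the solutions of (\ref{eqn:link}) and (\ref{eqn:sample}). They satisfy $\hat\pi^N=\hat\chi^N=1$ and $\hat\chi\hat\pi=\zeta\hat\pi\hat\chi$.

\begin{Lem}\label{lem:divide}
Every $\FF$-subspace stable under $\hat\pi$ and $\hat\chi$ has dimension divisible by $N$.
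\end{Lem}
\begin{proof}
Let $k$ be the dimension, and let $v$ span the $k$-th exterior power of the subspace. Write $\hat\pi v=fv$ and $\hat\chi v=gv$ with $f,g\in\FF\setminus\{0\}$. The relations above give
\[
\prod_{j=0}^{N-1}\pi^j(f)=\prod_{j=0}^{N-1}\chi^j(g)=1,\qquad\chi(f)\,g=\zeta^k\,\pi(g)\,f.
\]
Change the variables linearly so that $\pi$ and $\chi$ are diagonal, and fix a monomial order. Define the leading term of a rational function as the quotient of the leading terms of its numerator and denominator. Taking leading terms is multiplicative and commutes with $\pi$ and $\chi$. The two product identities force the leading terms of $f$ and $g$ to be constants. The last identity then gives $\zeta^k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}~{\rm(1)}]
If $A$ is square and $\delta(A)=0$, then $\ker\cB(A)=0$ by Lemmas~\ref{lem:corank} and~\ref{lem:divide}. In general, apply this to a square submatrix of order $\dim V-\delta(A)$ that attains the nc-rank. It gives a nonsingular submatrix of $M$ of order $N(\dim V-\delta(A))$. So the kernel has dimension at most $N\delta(A)$. Restricting $M$ to $U^*(A)\otimes E$ gives the reverse inequality.
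\end{proof}

\subsection{The span of the kernel blocks}
Let $A$ be arbitrary. Put $\cK:=\ker\cB(A)$, $\delta:=\delta(A)$, and $U^*:=U^*(A)$. By Lemma~\ref{lem:split}, all blocks of vectors in $\cK$ lie in $U^*$.

\begin{Lem}\label{lem:support}
The blocks of all vectors in $\cK$ span $U^*$ over $\FF$.
\end{Lem}
\begin{proof}
Put $h:=N-n-2\ge N/2$. Let $U_i$ be the span of the blocks of those solutions that vanish outside the positions $i+1,\ldots,i+h$. It is defined over $\KK(X_i,\ldots,X_{i+h})$, and $\pi(U_i)=U_{i+1}$.

For some $j\le n$, the sum $U:=U_0+\cdots+U_j$ contains $U_{j+1}$. Then $\pi(U)=U$. The reduced echelon basis of $U$ involves at most $j+h+1<N$ of the groups $X_i$. Since this basis is invariant under $\pi$, it involves none of them. Thus $U$ is defined over $\KK$.

Let $\delta'$ be the deficiency of the restriction of $A$ to $U$. For $0\le k<N$, let $a(k)$ be the dimension of the space of solutions that have all blocks in $U$ and vanish outside a given arc of $k$ consecutive positions. By symmetry, it does not depend on the arc. Comparing two arcs of length $k$ that differ by one shift gives $a(k+1)+a(k-1)\ge2a(k)$. So $a$ is convex, with $a(0)=0$. By Theorem~\ref{thm:narrow}~(1), $a(N-1)\le N\delta'$.

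Every solution on an arc of length $h$ has its blocks in $U$. Counting unknowns and equations for blocks in $U^*$ therefore gives
\[
a(h)\ge hb\dim U^*-(h+1)(b-1)\dim U^*-h\dim A(U^*)\ge h\delta-nb\ge h(\delta-1/2).
\]
By convexity,
\[
N\delta'\ge a(N-1)\ge(N-1)(\delta-1/2)>N(\delta-1).
\]
Hence $\delta'=\delta$. So $U$ contains a maximizer, and therefore contains $U^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}~{\rm(2)}]
Let $V'$ be the dual space of $U^*$ over $\FF$. Each $z\in\cK$ defines a linear map
\[
V'\to(\FF^b)^N,\qquad\varphi\mapsto(\varphi(z_{i,a}))_{i,a}.
\]
These maps are the values of a linear matrix $A'$ over $\FF$. Let $\Phi\subseteq V'$ be the smallest maximizer of $\dim\Phi-\dim A'(\Phi)$ among $\FF$-subspaces.

For every subspace $\Psi$ we have $\hat\pi A'(\Psi)=A'(\pi\Psi)$ and $\hat\chi A'(\Psi)=A'(\chi\Psi)$. By uniqueness, $\Phi$ is stable under $\pi$ and $\chi$. Hence $A'(\Phi)$ is stable under $\hat\pi$ and $\hat\chi$.

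Suppose that $\Phi\ne0$. Then $\dim A'(\Phi)<\dim\Phi\le n<N$, and Lemma~\ref{lem:divide} gives $A'(\Phi)=0$. This contradicts Lemma~\ref{lem:support}. Thus $\delta(A')=0$. By Lemma~\ref{lem:half}~(2), there are $\lambda$ vectors in $\cK$ such that no nonzero functional on $U^*$ vanishes on all of their blocks. These blocks span $U^*$.
\end{proof}

\end{document}
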